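# Short proofs for the Niebrzydowski–Przytycki homology operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result announced by Niebrzydowski and Przytycki in [NP10] has two parts: extreme chains yield homology operations, and many finite and infinite quandles have nontrivial third and fourth quandle homology. We prove both from the definitions, using one product rule and one explicit cocycle. We also show, by the substitution $x\mapsto x+t$, that their injectivity theorem for the degree-one operation needs no regularity or connectivity hypothesis.

## 1. Statements and earlier work

Let $X$ be a quandle. Under concatenation, the rack chains
$$T=\bigoplus_{n\ge0}\mathbb ZX^n$$
form the free associative ring on $X$. Write $|u|$ for the degree of $u$, and $u*q$ for the result of applying $*q$ to every letter of $u$. Define
$$\partial^0(x_1\cdots x_n)=\sum_{i}(-1)^i\,x_1\cdots x_{i-1}\,x_{i+1}\cdots x_n,$$
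$$D_q(x_1\cdots x_n)=\sum_{i:\,x_i=q}(-1)^i\,\bigl((x_1\cdots x_{i-1})*q\bigr)\,x_{i+1}\cdots x_n .$$
The map $D_q$ is the partial derivative $\partial^1/\partial q$ of [NP10], and the rack boundary is $\partial=\partial^0-\sum_qD_q$.

The degenerate chains form the two-sided ideal $I$ generated by the squares $xx$ with $x\in X$. The homology of $T$ is $H^R_*(X)$, and that of $T/I$ is $H^Q_*(X)$. We write $\sim$ for "is homologous to". From the general theory we use only functoriality and the standard face identities $\partial^2=0$ and $\partial^0\partial=-\partial\partial^0$ (see [Cl, §1.2]).

A homogeneous element $w$ of $T$, or of $T/I$, is **extreme** if $\partial^0w=0$ and $D_qw=0$ for all $q$. Put $h_w(u)=uw$.

**Theorem A** ([NP10, §4.1]). *If $w$ is extreme in $T$, then $h_w$ is a chain map of both the rack and the quandle complex. For the quandle complex it suffices that $w$ be extreme in $T/I$.*

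Let $R_k$ be the dihedral quandle $\mathbb Z/k$, with $x*y=2y-x$.

**Theorem B.** *Let $k\ge2$ and let $f\colon X\to R_k$ be a quandle homomorphism. Suppose there are elements $q_i\in X$, for $i\in\mathbb Z/k$, with $q_i*q_{i+1}=q_{i+2}$ and $f(q_i)=i$.*

1. *$H_3^Q(X)$ surjects onto $\mathbb Z/k$.*
2. *If $k$ is odd and $f$ has a homomorphic section, then $\mathbb Z/k$ is a direct summand of both $H_3^Q(X)$ and $H_4^Q(X)$.*
3. *If $k$ is even, then $H_n^Q(X)$ has an element of infinite order for every $n\ge1$.*

Part 2 applies to $R_{mk}$ with $\gcd(m,k)=1$. More generally, it applies to the Takasaki quandle of any abelian group with a direct summand $\mathbb Z/k$. Parts 1 and 3 apply to the quandle $F_k=\langle q_i\mid q_i*q_{i+1}=q_{i+2}\rangle$ of the $(2,k)$ torus link. In [NP10, §5], the nonvanishing statements for $R_{mk}$ and $F_k$ are proved for odd primes $k$, and the statement for $F_4$ is obtained by computation for $n\le7$.

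Call $a\in X$ a **$k$-element** if $(*a)^k$ is the identity. For such an $a$, put
$$N_a=\sum_{j=0}^{k-1}(*a)^j,\qquad h'_a(u)=N_a(u)\,a .$$

**Theorem C.** *Let $X$ be any quandle and let $a\in X$. The following hold on the rack complex.*

1. *The chain map $h_{aa}$ has a left inverse that is a chain map.*
2. *If $a$ is a $k$-element, there is a chain map $\bar h$ with $(\bar h h'_a)_*=k^2\,\mathrm{Id}$.*
3. *If $a_1,\dots,a_r$ are $k$-elements and $H_n^R(X)$ has no nonzero element of order dividing $rk$, then $\sum_i(h'_{a_i})_*$ is injective on $H_n^R(X)$.*

### What was known, and what is new

**Theorem A.** The proof in [NP10] expands $\partial(uw)$ directly. Later frameworks for such operations are Clauwens's monoid action [Cl], Lebed's quantum shuffles [Le], and the differential bialgebra of [FG, CFLM]. Our proof treats $\partial^0$ and each $D_q$ separately, as skew derivations. This also proves that they preserve degenerate chains, which [NP10] states without proof.

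The gain for Theorem A alone is small. The published proof is already a single computation, and our product rule splits the same sum. We claim only a streamlining there.

**Theorem B.** The substantial simplification is in this half of the result. For dihedral quandles, [NP10] relies on [NP09], whose proof for prime $k$ uses:

- Mochizuki's computation of the third cohomology [Mo];
- the Betti numbers, torsion bounds and splitting theorem of [LN];
- an injectivity theorem for $h'_a$;
- a long calculation with degenerate chains of degrees 4 and 5.

The groups $H^Q_n(R_k)$ have since been determined completely, for odd primes in [Cl, No13] and for all odd $k$ in [No26]. The latter uses loop space models and also credits a spectral sequence computation by Ishikawa. So the dihedral statement is known. What is new is the proof in Section 3, which uses none of these results and is the shortest we know.

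**Theorem C.** In [NP10, §2], part 3 is proved for orbit representatives, and part 2 for connected quandles, assuming that the orbits are "$j$-connected" and the quandle is "$(j+1)$-regular". As far as we know, the statements for arbitrary quandles are new. That $H_n^R$ is abstractly a summand of $H^R_{n+1}$ is known by other means [Cl, §2.3]; see also [PP].

## 2. Proof of Theorem A

Let $D$ be $\partial^0$ or one of the $D_q$. For homogeneous $u$, put $\tilde u=(-1)^{|u|}u$ in the first case and $\tilde u=(-1)^{|u|}\,u*q$ in the second. A letter deleted from $uv$ lies either in $u$ or in $v$, so
$$D(uv)=D(u)\,v+\tilde u\,D(v).\tag{1}$$
Since $x*x=x$, we have $D(xx)=0$. Also $\widetilde{xx}$ is again the square of a letter. Hence $D(I)\subset I$, and (1) holds in $T/I$ too.

In either ring, $Dw=0$ implies $D(uw)=D(u)w$. So for extreme $w$, the map $h_w$ commutes with every $D$, and therefore with $\partial$. ∎

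We record three facts for later use.

**Fibonacci chains.** If $q_i*q_{i+1}=q_{i+2}$ for $i\in\mathbb Z/k$, then $s=\sum_iq_iq_{i+1}$ is extreme, because the sums
$$\partial^0s=\sum_i(q_i-q_{i+1}),\qquad D_qs=\sum_i\bigl(\delta_{q,q_{i+1}}\,q_{i+2}-\delta_{q,q_i}\,q_{i+1}\bigr)$$
telescope. By Theorem A, $s^m$ and $q_0s^m$ are cycles for every $m\ge0$.

**Translations.** Taking $v=x\in X$ in (1) gives
$$\partial(ux)=(\partial u)\,x+(-1)^{|u|}(u*x-u).\tag{2}$$
Thus $u*x\sim u$ for every cycle $u$.

**The operation $h'_a$.** If $a$ is a $k$-element, then $N_a$ acts on homology as multiplication by $k$. Since $N_a(u)*a=N_a(u)$, formula (2) shows that $h'_a$ is a chain map of both complexes.

*Remark.* Suppose the maps $*q$ are pairwise distinct and none is the identity. Then extremality is also necessary for $h_w$ to be a chain map of $T$. Indeed, for a chain map $h_w$, formula (1) gives $u\,\partial^0w=\sum_q(u*q)D_qw$ for every word $u$. Only the finitely many letters $q$ occurring in $w$ contribute. Choose $u$ so that $u$ and these words $u*q$ are pairwise distinct, and compare prefixes.

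## 3. Proof of Theorem B

We work in the quandle complex of $R_k$ and write words as tuples. Put
$$s_d=\sum_{i\in\mathbb Z/k}(i,i+d),\qquad \alpha=(0)\,s_1,\qquad \beta=h'_0(\alpha)=(0)(s_1+s_{-1})(0).$$
Here $0$ is regarded as a $2$-element, and $s_1*0=s_{-1}$. By Section 2, $\alpha$ and $\beta$ are cycles. They are the cycles used in [NP09].

### A cocycle

Let $\ell(x)\in\{0,\dots,k-1\}$ be the integer representing $x$, and define
$$c(y,z)=\frac{\ell(y*z)+\ell(y)-2\ell(z)}{k}\in\mathbb Z,\qquad \theta(x,y,z)=(x-y)\,c(y,z)\in\mathbb Z/k .$$
This is Mochizuki's formula [Mo], with $p$-th powers replaced by the lift $\ell$. Carry cocycles of this kind also occur in [CES, Ka].

The function $\theta$ vanishes if $x=y$ or $y=z$. Using $x-x*y=2(x-y)$ and $x*z-y*z=y-x$, we obtain
$$\theta\partial(x,y,z,q)=(x-y)\bigl[\,2c(z,q)-c(y,q)-c(y*z,q)+c(y,z)+c(y*q,z*q)\,\bigr].$$
Extend $\ell$ linearly to $1$-chains, and let $v=(y*z)+(y)-2(z)$. The first three terms in the bracket sum to $-(\ell(v)+\ell(v*q))/k$. The last two equal $\ell(v)/k$ and $\ell(v*q)/k$. The bracket is therefore zero, so $\theta$ is a quandle $3$-cocycle.

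Since $\partial^0$ preserves $I$ and anticommutes with $\partial$, the composite $\theta\partial^0$ is a quandle $4$-cocycle. (The operator $\partial^0$ is also used on cohomology in [Cl].)

### Two evaluations

The number $c(i,i+1)$ is $-1$ for $i=-2$, is $1$ for $i=-1$, and is $0$ otherwise. Hence
$$\theta(\alpha)=\sum_i(-i)\,c(i,i+1)=-2+1=-1.\tag{3}$$

Since $\partial^0s_d=0$, formula (1) gives
$$\partial^0\beta=(0)(s_1+s_{-1})-(s_1+s_{-1})(0).$$
The first term is $\alpha+\alpha*0\sim2\alpha$. The second is killed by $\theta$, because the value of $\theta$ on the product $s_d\cdot(0)$ is $-d\sum_yc(y,0)$, which is odd in $d$. Therefore
$$\theta\partial^0(\beta)=-2.\tag{4}$$

### The orders for odd $k$

We have
$$\partial\sum_i(i,i+1,i+d)=s_d-s_{d-2}-s_1+s_{-1},$$
and $s_{-1}=s_1*0\sim s_1$. So $s_d-s_{d-2}$ is a boundary for every $d$. Since $k$ is odd and $s_0$ is degenerate, $s_1=\partial b$ for some quandle chain $b$.

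Let $\sigma=\sum_y(y)$. Then $\partial\bigl((0)\sigma\bigr)=k\cdot(0)-\sigma$, again because $k$ is odd. Moreover $\partial\sigma=0$ and $\sigma*q=\sigma$ for all $q$, so (1) gives $\partial(\sigma b)=-\sigma s_1$. By Theorem A,
$$\partial\bigl((0)\,\sigma s_1-\sigma b\bigr)=k\alpha .$$
Thus $k\alpha\sim0$. Applying $h'_0$ gives $k\beta\sim0$.

### Conclusion

Let $s=\sum_iq_iq_{i+1}$ be the Fibonacci chain in $X$.

1. The cycle $q_0s$ maps to $\alpha$ under $f$. By (3), $\theta f_*\colon H_3^Q(X)\to\mathbb Z/k$ is onto.

2. For odd $k$, the classes of $\alpha$ and $\beta$ are killed by $k$. By (3) and (4), homomorphisms to $\mathbb Z/k$ send them to units. They therefore generate direct summands $\mathbb Z/k$ of $H_3^Q(R_k)$ and $H_4^Q(R_k)$. A section of $f$ makes $H_*^Q(R_k)$ a direct summand of $H^Q_*(X)$.

3. For even $k$, compose $f$ with reduction $R_k\to R_2$. The quandle $R_2$ is trivial, so its boundary map is zero and $H_n^Q(R_2)$ is free on the two alternating words of length $n$. The chain $s$ maps to $\frac k2\bigl((0,1)+(1,0)\bigr)$. In the image of each of the cycles $s^m$ and $q_0s^m$ of positive degree, the alternating word beginning with $0$ has coefficient $(k/2)^m\neq0$. These cycles therefore have infinite order. ∎

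## 4. Proof of Theorem C

Adjoin to $T$ a variable $t$ of degree $1$ with $tx=-xt$ for all $x\in X$. Every element of the resulting ring $T[t]$ is uniquely a finite sum $\sum_mt^mu_m$ with $u_m\in T$. Set
$$\partial(t^mu)=(-1)^mt^m\,\partial u,\qquad (t^mu)*q=t^m(u*q).$$
Let $\tau\colon T\to T[t]$ be the ring homomorphism with $\tau(x)=x+t$ for $x\in X$. It commutes with every $*q$.

**Lemma.** $\partial\tau=\tau\partial$.

*Proof.* Formula (2) remains valid for homogeneous $v\in T[t]$, and $\partial(vt)=(\partial v)t$. Adding these gives
$$\partial\bigl(v(x+t)\bigr)=(\partial v)(x+t)+(-1)^{|v|}(v*x-v).$$
Take $v=\tau(u)$ and assume $\partial\tau(u)=\tau(\partial u)$. Then the right side is $\tau$ applied to the right side of (2), so $\partial\tau(ux)=\tau\partial(ux)$. The lemma follows by induction on length, starting with $u=1$. ∎

Write $\tau(u)=\sum_mt^m\tau_m(u)$. Then $\tau_0=\mathrm{Id}$, we have $\tau_m(u)=0$ for $m>|u|$, and the lemma says that $\tau_m\partial=(-1)^m\partial\tau_m$. Up to sign, the $\tau_m$ are instances of the hyper-boundaries of Loday and Lebed [Le, §3.4].

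**Part 1.** The chain $aa$ is extreme. Since $(a+t)^2=aa+t^2$ and $t^2$ is central,
$$\tau_{m+2}(uaa)=\tau_{m+2}(u)\,aa+\tau_m(u).$$
Define
$$\rho(u)=\sum_{m\ge0}(-1)^m\,\tau_{2m+2}(u)\,a^{2m}.$$
This sum is finite, and $\rho$ is a chain map by the lemma and Theorem A. Finally,
$$\rho(uaa)=\sum_{m\ge0}(-1)^m\bigl(\tau_{2m+2}(u)\,a^{2m+2}+\tau_{2m}(u)\,a^{2m}\bigr)=u,$$
because the sum telescopes.

**Part 2.** Since $a*a=a$, we have $h'_ah'_a(u)=N_a^2(u)\,aa$. So $\bar h=\rho h'_a$ satisfies $\bar hh'_a=N_a^2$, which acts on homology as multiplication by $k^2$.

**Part 3.** Put $h=\sum_ih'_{a_i}$. Comparing coefficients of $t^{m+1}$ in
$$\tau(hu)=\sum_iN_{a_i}(\tau u)\,(a_i+t)$$
gives, for $u$ of degree $n$,
$$\tau_{m+1}(hu)=h(\tau_{m+1}u)+(-1)^{n-m}\sum_iN_{a_i}(\tau_mu).$$
Suppose $u$ is a cycle and $hu\sim0$. Then every $\tau_mu$ is a cycle and the left side is a boundary, so $rk\,\tau_mu\sim\pm h(\tau_{m+1}u)$ for all $m\ge0$. Iterating,
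$$(rk)^{n+1}u\sim\pm h^{n+1}(\tau_{n+1}u)=0 .$$
By hypothesis, multiplication by $rk$ is injective on $H^R_n(X)$. Hence $u\sim0$. ∎

*Remark.* For a disconnected quandle, [NP10] also obtains a left inverse of $h$ up to the exact factor $rk^2$. We have not removed the hypotheses from that refinement. In our notation, their argument runs as follows.

Let $a_1,\dots,a_r$ represent the orbits. Assume that each $x$ in the orbit of $a_i$ is sent to $a_i$ by a product $p_x$ of $j$ right translations, where $p_{a_i}=(*a_i)^j$. Assume also that two products of $j+1$ right translations coincide whenever they send a common element to $a_i$. Put $\bar h(1)=0$ and $\bar h(ux)=N_{a_i}(p_xu)$.

The maps $z\mapsto p_{x*y}(z*y)$ and $z\mapsto p_x(z)*a_i$ both send $x$ to $a_i$, so they coincide. Hence $\bar h(v*y)=\bar h(v)$, and (2) gives
$$\bar h\partial(vy)=\bar h\bigl((\partial v)y\bigr)=\partial\bar h(vy).$$
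So $\bar h$ is a chain map, and $\bar hh=\sum_iN_{a_i}^2$ induces multiplication by $rk^2$.

## References

- **[CES]** J. S. Carter, M. Elhamdadi, M. Saito, *Twisted quandle homology theory and cocycle knot invariants*, Algebr. Geom. Topol. 2 (2002), 95–135.
- **[CFLM]** S. Covez, M. Farinati, V. Lebed, D. Manchon, *Bialgebraic approach to rack cohomology*, arXiv:1905.02754.
- **[Cl]** F. J.-B. J. Clauwens, *The algebra of rack and quandle cohomology*, arXiv:1004.4423.
- **[FG]** M. Farinati, J. García Galofre, *A differential bialgebra associated to a set theoretical solution of the Yang–Baxter equation*, arXiv:1508.07970.
- **[Ka]** Y. Kabaya, *Cyclic branched coverings of knots and quandle homology*, arXiv:1012.3729.
- **[Le]** V. Lebed, *Homologies of algebraic structures via braidings and quantum shuffles*, arXiv:1204.3312.
- **[LN]** R. A. Litherland, S. Nelson, *The Betti numbers of some finite racks*, J. Pure Appl. Algebra 178 (2003), 187–202.
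- **[Mo]** T. Mochizuki, *Some calculations of cohomology groups of finite Alexander quandles*, J. Pure Appl. Algebra 179 (2003), 287–330.
- **[No13]** T. Nosaka, *On quandle homology groups of Alexander quandles of prime order*, Trans. Amer. Math. Soc. 365 (2013).
- **[No26]** T. Nosaka, *Loop space models and integral homology of connected quandles*, arXiv:2610.38066.
- **[NP09]** M. Niebrzydowski, J. H. Przytycki, *Homology of dihedral quandles*, J. Pure Appl. Algebra 213 (2009), 742–755; arXiv:math/0611803.
- **[NP10]** M. Niebrzydowski, J. H. Przytycki, *Homology operations on homology of quandles*, J. Algebra 324 (2010); arXiv:0907.4732.
- **[PP]** J. H. Przytycki, K. K. Putyra, *The degenerate distributive complex is degenerate*, arXiv:1411.5905.
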